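\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\ii}{\mathrm i}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{Diffusions on the Thoma simplex: short proofs for the Dirichlet form
and the entrance boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The diffusions $X_{z,z';\theta}$ of Borodin and Olshanski live on the Thoma simplex and are reversible with respect to the boundary $z$-measures. Korotkikh computed their Dirichlet forms in natural coordinates and deduced that these coordinates sum to one at all positive times. His argument is complete for the Jack parameter $\theta=1$. For other $\theta$ it rests on two conjectures about $z$-measures.

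We give short proofs of both theorems and both conjectures for every $\theta>0$. From the theory of these processes we use only their construction. The entrance property is proved directly on trajectories, without Dirichlet forms, transition densities or the invariant measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

The infinitely-many-neutral-alleles diffusion of Ethier and Kurtz \cite{EK81} and its two-parameter extension by Petrov \cite{Pe07} take values in the set of ranked nonnegative sequences with sum at most $1$. Whatever the starting point, the sum equals $1$ at all positive times. Ethier and Kurtz proved this for their model using martingales built from power sums. Schmuland \cite{Sch91} and Feng and Sun \cite{FS09} treated the stationary versions of the two models by Dirichlet forms. Ethier \cite{Eth14} explained why the argument of \cite{EK81} fails for Petrov's diffusion, and reached arbitrary starting points by combining \cite{FS09} with the existence of a transition density.

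The same question can be asked on the \emph{Thoma simplex}
\[
\Omega=\Big\{(\alpha;\beta)\ \Big|\ \alpha_1\ge\alpha_2\ge\dots\ge0,\quad \beta_1\ge\beta_2\ge\dots\ge0,\quad \gamma:=1-\sum_i\alpha_i-\sum_j\beta_j\ge0\Big\}.
\]
Borodin and Olshanski \cite{BO07} constructed diffusions on $\Omega$ depending on two parameters $z,z'$, and Olshanski \cite{Olsh09} added a Jack parameter $\theta>0$, the original case being $\theta=1$. Korotkikh \cite{K24} showed that for $\theta=1$ these processes stay in the face $\Omega_0=\{\gamma=0\}$ at all positive times.

The proof in \cite{K24} follows Ethier's plan. Its main step is the computation of the Dirichlet form at $\alpha_i,\beta_j$, by an induction which extracts one coordinate at a time from the asymptotics of Laplace transforms. It also uses the potential theory of Dirichlet forms \cite{FOT10}, the transition density \cite{K18}, and two properties of the invariant measure. These properties come from \cite{Olsh98}, \cite{Bor98} when $\theta=1$, and are stated as \cite[Conjectures 3.4, 3.5]{K24} in general. Zhou and Zhou \cite{ZZ26} recently gave a new derivation of the density by duality. To our knowledge there is no other proof of the theorems of \cite{K24}, and the conjectures have remained open.

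\subsection{Main results}

Fix $\theta>0$ and an admissible pair $(z,z')$, see Section \ref{process-sect}. Put $q_0=1$ and
\[
q_k=\sum_i\alpha_i^{k+1}+(-\theta)^k\sum_j\beta_j^{k+1},\qquad k\ge1.
\]
The process $X=X_{z,z';\theta}$ is generated by the following operator on $\Lambda^\circ=\R[q_1,q_2,\dots]$:
\begin{multline}\label{gen}
A=\sum_{k,l\ge1}(k+1)(l+1)(q_{k+l}-q_kq_l)\frac{\partial^2}{\partial q_k\partial q_l}
+\theta\sum_{k,l\ge0}(k+l+3)q_kq_l\frac{\partial}{\partial q_{k+l+2}}\\
+\sum_{k\ge1}(k+1)\Big(\big((1-\theta)k+z+z'\big)q_{k-1}-\big(k+\theta^{-1}zz'\big)q_k\Big)\frac{\partial}{\partial q_k}.
\end{multline}
Let $\M$ be its symmetrizing measure, the \emph{boundary $z$-measure}, and let $\E$ be its Dirichlet form. The next two statements are \cite[Theorems 5.3 and 6.2]{K24} with the conjectural hypotheses removed.

\begin{theo*}[Theorem \ref{form}]
Polynomials in the natural coordinates $\alpha_i,\beta_j$ belong to the domain of $\E$. For any two such polynomials $u,v$ we have $\E(u,v)=\int_\Omega\Gamma_{\alpha\beta}(u,v)\,d\M$, where
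\begin{equation}\label{Gab}
\Gamma_{\alpha\beta}(u,v)=\sum_{a,b}(\1_{a=b}\,y_a-y_ay_b)\frac{\partial u}{\partial y_a}\frac{\partial v}{\partial y_b}
\end{equation}
and $(y_a)$ is the list of all the coordinates $\alpha_i$ and $\beta_j$.
\end{theo*}

\begin{theo*}[Theorem \ref{entrance}]
For every $\omega\in\Omega$ we have $\mathbb P_\omega(X_t\in\Omega_0\text{ for all }t>0)=1$.
\end{theo*}

We also prove the two conjectures. Call a point of $\Omega$ \emph{simple} if its nonzero $\alpha_i$ are pairwise distinct and its nonzero $\beta_j$ are pairwise distinct.

\begin{theo*}[Theorem \ref{simple}]
$\M$-almost every point of $\Omega$ is simple and lies in $\Omega_0$.
\end{theo*}

Each of the three proofs uses one family of test functions, built from the Thoma measure $\nu_\omega$ defined in \eqref{nu}. For Theorem \ref{simple} we apply $\int Au\,d\M=0$ to the squared modulus of the Fourier transform of $\nu_\omega$. At high frequencies this says that a sum of nonnegative terms vanishes. For Theorem \ref{form} we smooth the identity $\alpha_k=\int_0^1\1\{\#\{i:\alpha_i>c\}\ge k\}\,dc$, which reaches every coordinate in one step. For Theorem \ref{entrance} we approximate $\gamma$ by $\int e^{-n^2x^2}\nu_\omega(dx)$. The noise of this function stays bounded, while its drift is about $-3\theta n^2\gamma^2$, so a trajectory cannot arrive at a point with $\gamma>0$.

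Several ideas are borrowed. Applying the generator to non-polynomial linear statistics and passing to a singular limit goes back to \cite{EK81}, see also \cite{Eth14}, \cite{CDERS16}. Reaching the natural coordinates through closedness of $\E$ is the strategy of \cite{Sch91}, \cite{FS09}, \cite{K24}. The notation $\Q[\phi]$ and the variance in \eqref{square} appear in \cite{K24}. Writing an interaction as a double integral of a divided difference is customary for Dyson's Brownian motion \cite{RS93}. The frequency average in Section \ref{measure-sect} is that of Wiener's lemma on atoms \cite{Kat04}, and the penalized maximum in Section \ref{entrance-sect} is a standard device for viscosity solutions \cite{CIL92}. No result of these works is used in the proofs.

\subsection{Notation and layout of the paper}

We write $I=[-\theta,1]$, use $x,y$ for points of $I$ and $s,t$ for times, and denote the imaginary unit by $\ii$. The space $C_0(\R^d)$ consists of continuous functions vanishing at infinity. Operators are extended to complex functions by linearity.

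Section \ref{process-sect} lists the facts that we quote. Section \ref{Q-sect} computes the generator on linear statistics of $\nu_\omega$. Sections \ref{measure-sect}, \ref{form-sect} and \ref{entrance-sect} contain the three theorems. The last of them does not depend on Sections \ref{measure-sect} and \ref{form-sect}.

\section{The process and its Dirichlet form}\label{process-sect}

The simplex $\Omega$ is compact and metrizable in the product topology. The \emph{Thoma measure} of $\omega=(\alpha;\beta)$ is the probability measure
\begin{equation}\label{nu}
\nu_\omega=\sum_i\alpha_i\delta_{\alpha_i}+\sum_j\beta_j\delta_{-\theta\beta_j}+\gamma\delta_0
\end{equation}
on $I$. Its moments are the functions $q_k$, which are continuous because $\alpha_i,\beta_i\le1/i$. Hence $\nu_\omega$ depends weakly continuously on $\omega$. The functions $q_1,q_2,\dots$ are algebraically independent, so \eqref{gen} is well defined.

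The pair $(z,z')$ is \emph{admissible} if $z'=\bar z\notin\R$, or if $\theta$ is rational and $z,z'$ lie in the same component of $\R\setminus(\mathbb Z+\theta\mathbb Z)$. Admissibility enters only through the following result.

\begin{theo}[{\cite[Theorems 9.6, 9.7, 9.10]{Olsh09}}]\label{construction}
For admissible parameters the operator \eqref{gen} is closable in $C(\Omega)$, and its closure generates a conservative Feller process $X$ with continuous trajectories. This process has a unique symmetrizing probability measure $\M$.
\end{theo}

From now on $A$ denotes this closure and $\D[A]\subset C(\Omega)$ its domain. We use three textbook consequences, see \cite[Chapters VII, VIII]{RY99} and \cite[Chapter 1]{FOT10}.
\begin{itemize}
\item The measure $\M$ is invariant, so $\int Au\,d\M=0$ for $u\in\D[A]$.
\item If $u$ is real and $u,u^2\in\D[A]$, then under every $\mathbb P_\omega$ the process
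\begin{equation}\label{mart}
Z^u_t=u(X_t)-u(X_0)-\int_0^tAu(X_s)\,ds
\end{equation}
is a continuous martingale with quadratic variation $\int_0^t\big(A(u^2)-2uAu\big)(X_s)\,ds$.
\item The Dirichlet form $\E$ is a closed nonnegative symmetric form on $L^2(\Omega,\M)$. Its domain $\D[\E]$ contains $\Lambda^\circ$, and $\E(u,v)=-\int vAu\,d\M$ for $u,v\in\Lambda^\circ$.
\end{itemize}

For a function $f$ on $I$ put $\Var_\omega(f)=\int|f|^2d\nu_\omega-|\int f\,d\nu_\omega|^2$. For $u\in\Lambda^\circ$ define a function on $\Omega\times I$ by
\[
\nabla u(\omega,x)=\sum_{k\ge1}(k+1)x^k\frac{\partial u}{\partial q_k}(\omega).
\]
Since $q_{k+l}-q_kq_l$ is the covariance of $x^k$ and $x^l$ under $\nu_\omega$, the product rule gives
\begin{equation}\label{carre}
A(u^2)=2uAu+2\Var_\omega(\nabla u),\qquad \E(u,u)=\int_\Omega\Var_\omega(\nabla u)\,\M(d\omega),\qquad u\in\Lambda^\circ.
\end{equation}
The second identity is the integral of the first.

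\section{The generator on functions $\Q[\phi]$}\label{Q-sect}

For $\phi\in C(I)$ let $\Q[\phi](\omega)=\int\phi\,d\nu_\omega$. This is a continuous function on $\Omega$, bounded by $\sup|\phi|$. With $\phi\in C^3(I)$ we associate the continuous functions
\begin{gather*}
h(x)=(x\phi(x))',\qquad g(x)=\frac{h(x)-h(0)}{x}=\int_0^1h'(rx)\,dr,\\
g[x,y]=\frac{g(x)-g(y)}{x-y}=\int_0^1g'(rx+(1-r)y)\,dr.
\end{gather*}
In particular $g[x,x]=g'(x)$.

\begin{lem}\label{AQ}
Let $\phi\in C^3(I)$ be complex-valued and $F=\Q[\phi]$. Then $F,|F|^2\in\D[A]$ and
\begin{gather}
AF=\Q\big[(1-\theta-x)h'+(z+z'-\theta^{-1}zz'x)g\big]+\theta\iint g[x,y]\,\nu_\omega(dx)\nu_\omega(dy),\label{drift}\\
A|F|^2=2\operatorname{Re}(\overline FAF)+2\Var_\omega(h).\label{square}
\end{gather}
\end{lem}

\begin{proof}
By separating real and imaginary parts we may assume that $\phi$ is real. For $\phi=1$ both sides of \eqref{drift} vanish. For $\phi=x^k$ with $k\ge1$ we have $F=q_k$ and
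\[
h'=k(k+1)x^{k-1},\qquad g=(k+1)x^{k-1},\qquad g[x,y]=(k+1)\sum_{l=0}^{k-2}x^ly^{k-2-l},
\]
so \eqref{drift} is read off from \eqref{gen}. By linearity it holds for polynomials. For these $\nabla F=h-h(0)$, so \eqref{square} follows from \eqref{carre}. Now approximate $\phi$ by polynomials in $C^3(I)$. The corresponding functions $h$ converge in $C^2(I)$ and the functions $g$ converge in $C^1(I)$. Thus $F$, $F^2$ and both right-hand sides converge uniformly on $\Omega$. Since $A$ is closed, the lemma follows.
\end{proof}

\section{The measure $\M$ is carried by simple points of $\Omega_0$}\label{measure-sect}

\begin{theo}\label{simple}
For every $\theta>0$, $\M$-almost every point of $\Omega$ is simple and lies in $\Omega_0$.
\end{theo}

\begin{proof}
Write $\nu=\nu_\omega$ and $m(x)=\nu(\{x\})$. Apply Lemma \ref{AQ} to $\phi=e^{\ii\xi x}$ with $\xi\ge1$. Here
\[
h=(1+\ii\xi x)e^{\ii\xi x},\qquad h'=(2\ii\xi-\xi^2x)e^{\ii\xi x},\qquad
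g=\ii\xi\Big(e^{\ii\xi x}+\int_0^1e^{\ii r\xi x}dr\Big).
\]
We have $|g|\le2\xi$ and $|g'|\le\frac32\xi^2$. So $\xi^{-2}g[x,y]$ is uniformly bounded, and for $x\ne y$ it tends to $0$ as $\xi\to\infty$. On the diagonal
\[
\xi^{-2}g[x,x]=-e^{\ii\xi x}-\int_0^1re^{\ii r\xi x}dr,
\]
and the last integral tends to $\frac12\1_{x=0}$.

Let $o(1)$ denote a uniformly bounded function of $(\omega,\xi)$ which tends to $0$ as $\xi\to\infty$ for each $\omega$. By \eqref{drift} and dominated convergence,
\[
\xi^{-2}AF=-\int e^{\ii\xi x}w(x)\,\nu(dx)+o(1),\qquad
w(x)=(1-\theta-x)x+\theta m(x)+\tfrac\theta2\gamma\1_{x=0}.
\]
Also $\xi^{-2}\Var_\omega(h)=\Var_\omega(xe^{\ii\xi x})+o(1)$. Substituting into \eqref{square}, we get
\[
\tfrac12\xi^{-2}A|F|^2=\iint\Big(x^2-\big(w(x)+xy\big)\cos\xi(x-y)\Big)\nu(dx)\nu(dy)+o(1).
\]
Integrate against $\M$, so that the left-hand side vanishes. Then average over $\xi\in[1,R]$ and let $R\to\infty$. The average of $\cos\xi(x-y)$ converges boundedly to $\1_{x=y}$, hence
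\[
\int_\Omega\int_I\Big(x^2-m(x)\big(w(x)+x^2\big)\Big)\nu_\omega(dx)\,\M(d\omega)=0.
\]
Since $\theta m^2+(1-\theta)xm-x^2=(m-x)(\theta m+x)$, this is the identity
\begin{equation}\label{key}
\int_\Omega\bigg(\frac\theta2\gamma^3+\int_I\big(m(x)-x\big)\big(\theta m(x)+x\big)\,\nu_\omega(dx)\bigg)\M(d\omega)=0.
\end{equation}
The measure $\nu_\omega$ is purely atomic. The inner integrand in \eqref{key} equals
\begin{itemize}
\item $(p-1)(\theta p+1)\alpha_i^2$ at $x=\alpha_i>0$, if this value occurs $p$ times in $\alpha$;
\item $\theta(p-1)(p+\theta)\beta_j^2$ at $x=-\theta\beta_j<0$, if the value $\beta_j$ occurs $p$ times in $\beta$;
\item $\theta\gamma^2$ at $x=0$.
\end{itemize}
All these terms are nonnegative. So \eqref{key} forces $\gamma=0$ and $p=1$ at every nonzero atom, for $\M$-almost every $\omega$.
\end{proof}

\section{The form $\E$ in natural coordinates}\label{form-sect}

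\subsection{Functions with gradients}

Let $\G$ be the closure of the linear space $\{(u,\nabla u):u\in\Lambda^\circ\}$ in the real Banach space $C(\Omega)\times C(\Omega\times I)$.

\begin{lem}\label{calculus}
\textup{(a)} If $f\in C(I)$ and $f(0)=0$, then $(S_f,f)\in\G$, where
\[
S_f(\omega)=\sum_i\int_0^{\alpha_i}f(y)\,dy+\sum_j\int_0^{\beta_j}f(-\theta y)\,dy,\qquad |S_f|\le\sup|f|.
\]

\textup{(b)} If $(u_1,U_1),\dots,(u_d,U_d)\in\G$ and $\Phi\in C^1(\R^d)$, then
\[
\Big(\Phi(u_1,\dots,u_d),\ \sum_a\partial_a\Phi(u_1,\dots,u_d)\,U_a\Big)\in\G.
\]

\textup{(c)} Let $(u_n,U_n)$ be a bounded sequence in $\G$. Suppose that for $\M$-almost every $\omega$ we have $u_n(\omega)\to u(\omega)$ and $U_n(\omega,x)\to U(\omega,x)$ for all $x\in I$. Then $u\in\D[\E]$ and $\E(u,u)=\int\Var_\omega(U)\,\M(d\omega)$.
\end{lem}

\begin{proof}
(a) For $f=(k+1)x^k$ with $k\ge1$ the pair is $(q_k,\nabla q_k)$. Such functions span a dense subspace of $\{f\in C(I):f(0)=0\}$.

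(b) For a polynomial $\Phi$ and $u_a\in\Lambda^\circ$, $U_a=\nabla u_a$, this is the chain rule. Pass to uniform limits in the pairs, and then approximate $\Phi$ by polynomials in the $C^1$-norm on a large cube.

(c) Choose $v_n\in\Lambda^\circ$ with $(v_n,\nabla v_n)$ within distance $1/n$ of $(u_n,U_n)$. By dominated convergence, $v_n\to u$ in $L^2(\M)$ and $\nabla v_n\to U$ in $L^2(\M(d\omega)\nu_\omega(dx))$. A variance is at most the second moment, so \eqref{carre} gives $\E(v_n-v_l,v_n-v_l)\to0$ as $n,l\to\infty$. Since $\E$ is closed, $u\in\D[\E]$ and $\E(u,u)=\lim\E(v_n,v_n)=\int\Var_\omega(U)\,\M(d\omega)$.
\end{proof}

\subsection{Approximation of a coordinate}

To a natural coordinate $y_a$ attach the set $J_a(\omega)\subset I$ given by $\{\alpha_k\}\setminus\{0\}$ if $y_a=\alpha_k$, and by $\{-\theta\beta_k\}\setminus\{0\}$ if $y_a=\beta_k$. When $\omega$ is simple,
\begin{equation}\label{atoms}
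\text{the sets $J_a$ are pairwise disjoint and }\nu_\omega(J_a)=y_a.
\end{equation}

\begin{prop}\label{approx}
For each natural coordinate $y_a$ there is a bounded family $(u_\eps,U_\eps)\in\G$, $0<\eps<1$, such that $u_\eps(\omega)\to y_a$ and $U_\eps(\omega,x)\to\1_{J_a(\omega)}(x)$ as $\eps\to0$, for all simple $\omega$ and all $x\in I$.
\end{prop}

\begin{proof}
Let $y_a=\alpha_k$. Fix a nondecreasing $\rho\in C^1(\R)$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $c\in[0,1]$ put
\[
f_c(x)=\frac1\eps\rho'\Big(\frac{x-c}\eps\Big),\qquad N_c=S_{f_c}=\sum_i\rho\Big(\frac{\alpha_i-c}\eps\Big).
\]
Thus $N_c$ is a smoothed count of the $\alpha_i$ exceeding $c$. Define
\[
u_\eps=\int_0^1\rho(N_c-k+1)\,dc,\qquad U_\eps=\int_0^1\rho'(N_c-k+1)f_c(x)\,dc.
\]
By Lemma \ref{calculus}(a),(b) the two integrands form an element of $\G$, and it depends continuously on $c$. Hence $(u_\eps,U_\eps)\in\G$. Since $\int f_c(x)\,dc\le1$, we have $0\le u_\eps\le1$ and $0\le U_\eps\le\sup\rho'$.

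If $c\ge\alpha_k$ then $N_c\le k-1$, and if $c\le\alpha_k-\eps$ then $N_c\ge k$. It follows that $|u_\eps-\alpha_k|\le\eps$, and that only $c\in(\alpha_k-\eps,\alpha_k)$ contribute to $U_\eps$. Since $f_c$ vanishes outside $(c,c+\eps)$, we get $U_\eps(\omega,x)=0$ if $\alpha_k=0$ or $|x-\alpha_k|\ge\eps$.

It remains to consider $x=\alpha_k>0$ for a simple $\omega$. Let $\eps$ be smaller than the distance from $\alpha_k$ to all other $\alpha_i$. Then $\eps<\alpha_k$, and for $c=\alpha_k-\eps r$ with $0<r<1$ we have $N_c-k+1=\rho(r)$. Therefore
\[
U_\eps(\omega,\alpha_k)=\int_0^1\rho'(\rho(r))\rho'(r)\,dr=1.
\]

For $y_a=\beta_k$ use $f_c(-x/\theta)$ in place of $f_c(x)$. Then $N_c=\sum_j\rho((\beta_j-c)/\eps)$, and the argument is the same with $\beta$ and $-x/\theta$ in place of $\alpha$ and $x$.
\end{proof}

\subsection{Computation of the form}

\begin{theo}\label{form}
For every $\theta>0$ we have $\R[\alpha_1,\alpha_2,\dots,\beta_1,\beta_2,\dots]\subset\D[\E]$. On this algebra $\E(u,v)=\int_\Omega\Gamma_{\alpha\beta}(u,v)\,d\M$, with $\Gamma_{\alpha\beta}$ given by \eqref{Gab}.
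\end{theo}

\begin{proof}
Let $u$ be a polynomial in finitely many $y_a$. Substitute into it the approximations from Proposition \ref{approx}. By Lemma \ref{calculus}(b) this gives a bounded family in $\G$, which converges at all simple points to $(u,U)$, where
\[
U=\sum_a\frac{\partial u}{\partial y_a}\1_{J_a}.
\]
Almost every point is simple by Theorem \ref{simple}. Lemma \ref{calculus}(c) then gives $u\in\D[\E]$ and $\E(u,u)=\int\Var_\omega(U)\,\M(d\omega)$. By \eqref{atoms}, $\Var_\omega(U)=\Gamma_{\alpha\beta}(u,u)$ at simple points. Polarization completes the proof.
\end{proof}

\begin{rem}
This also proves the mixed formula \cite[Theorem 5.2]{K24} for all $\theta$. Let $B$ index the coordinates $\alpha_1,\dots,\alpha_N,\beta_1,\dots,\beta_M$, and put
\[
r_k=q_k-\sum_{i\le N}\alpha_i^{k+1}-(-\theta)^k\sum_{j\le M}\beta_j^{k+1}.
\]
Use the pairs $(q_k,(k+1)x^k)\in\G$ in the proof above along with the approximations of $y_a$. The function $U$ obtained for $r_k$ is $(k+1)x^k$ outside $\bigcup_{a\in B}J_a$ and $0$ on this union. Taking covariances, we find that polynomials in $y_a$, $a\in B$, and $r_k$ lie in $\D[\E]$, and that on them $\E$ is the integral of the symmetric biderivation $\Gamma$ with
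\[
\Gamma(y_a,y_b)=\1_{a=b}\,y_a-y_ay_b,\quad \Gamma(y_a,r_k)=-(k+1)y_ar_k,\quad
\Gamma(r_k,r_l)=(k+1)(l+1)(r_{k+l}-r_kr_l).
\]
\end{rem}

\section{The process stays in $\Omega_0$ at positive times}\label{entrance-sect}

In this section $h$ and $g$ are the functions on $\R$ associated with $\phi(x)=e^{-x^2}$:
\[
h(x)=(1-2x^2)e^{-x^2},\qquad g(x)=\frac{h(x)-1}{x}.
\]
We have $|h|\le1$ and $g'(0)=-3$, the functions $h'$ and $g$ are bounded, and $g'\in C_0(\R)$. The divided difference $g[x,y]$ belongs to $C_0(\R^2)$. Indeed, it is small for large $|x-y|$ because $g$ is bounded, and it is small for bounded $|x-y|$ and large $|x|$ because $g'$ vanishes at infinity.

Put $Y_n=\Q[e^{-n^2x^2}]$, so that $\gamma\le Y_n\le1$. The functions associated with $\phi(nx)$ are $h(nx)$ and $ng(nx)$. By Lemma \ref{AQ}, uniformly on $\Omega$,
\begin{equation}\label{AY}
AY_n=\theta n^2\iint g[nx,ny]\,\nu_\omega(dx)\nu_\omega(dy)+O(n),\qquad A(Y_n^2)-2Y_nAY_n\le2.
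\end{equation}

\begin{lem}\label{blowup}
If $\omega_n\to\omega$ in $\Omega$ and $\liminf Y_n(\omega_n)\ge\gamma(\omega)$, then $n^{-2}AY_n(\omega_n)\to-3\theta\gamma(\omega)^2$.
\end{lem}

\begin{proof}
Let $\sigma_n$ be the image of $\nu_{\omega_n}$ under $x\mapsto nx$, and let $\sigma$ be a limit point of these probability measures in the vague topology, that is, against $C_0(\R)$. For $R,\delta>0$, weak convergence of $\nu_{\omega_n}$ gives
\[
\sigma((-R,R))\le\limsup_n\nu_{\omega_n}([-\delta,\delta])\le\nu_\omega([-\delta,\delta]).
\]
Letting $R\to\infty$ and $\delta\to0$ we get $\sigma(\R)\le\gamma(\omega)$. On the other hand, $Y_n(\omega_n)=\int e^{-x^2}\sigma_n(dx)$, so the hypothesis gives $\int e^{-x^2}\sigma(dx)\ge\gamma(\omega)$. Since $e^{-x^2}<1$ for $x\ne0$, this forces $\sigma=\gamma(\omega)\delta_0$.

By vague compactness, $\sigma_n\to\gamma(\omega)\delta_0$. Hence $\sigma_n\otimes\sigma_n\to\gamma(\omega)^2\delta_{(0,0)}$ against $C_0(\R^2)$. The claim follows from \eqref{AY} and $g[0,0]=-3$.
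\end{proof}

\begin{theo}\label{entrance}
For every $\theta>0$ and every $\omega\in\Omega$ we have $\mathbb P_\omega(X_t\in\Omega_0\text{ for all }t>0)=1$.
\end{theo}

\begin{proof}
It is enough to treat $t\in(0,T]$ for a fixed integer $T\ge1$. Let $Z^n$ be the martingale \eqref{mart} for $u=Y_n$, and put
\[
\Delta_n=\sup\big\{|Z^n_t-Z^n_s|:\ s,t\in[0,T],\ |t-s|\le1/n\big\}.
\]
Each such pair $s,t$ lies in one of the intervals $[j/n,(j+2)/n]$ with $0\le j<nT$. By \eqref{AY}, the quadratic variation of $Z^n$ on each interval is at most $4/n$. For a continuous martingale $L$ started at $0$, the Burkholder--Davis--Gundy inequality \cite[Chapter IV, \S4]{RY99} states that $\mathbb E\sup_{s\le t}|L_s|^6\le C\,\mathbb E\langle L\rangle_t^3$ with an absolute constant $C$. Summing over the intervals gives $\mathbb E_\omega\Delta_n^6=O(n\cdot n^{-3})$. This is summable in $n$, so $\Delta_n\to0$ almost surely.

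The rest of the proof is deterministic. Fix a continuous trajectory with $\Delta_n\to0$ and any $t\in(0,T]$. Take $n$ so large that $1/n<t$ and $\Delta_n<1$. By \eqref{mart}, the function
\[
D_n(s)=Y_n(X_s)-Z^n_s+2ns
\]
is continuously differentiable, with $D_n'(s)=AY_n(X_s)+2n$. Let $s_n$ be a point where it attains its maximum on $[t-1/n,t]$. Since $0\le Y_n\le1$,
\[
D_n(t)-D_n(t-1/n)\ge-1-\Delta_n+2>0,
\]
so $s_n$ is not the left endpoint. Thus $D_n'(s_n)\ge0$ and $D_n(s_n)\ge D_n(t)$, which give
\[
AY_n(X_{s_n})\ge-2n,\qquad Y_n(X_{s_n})\ge Y_n(X_t)-\Delta_n\ge\gamma(X_t)-\Delta_n.
\]
As $X_{s_n}\to X_t$, the second inequality lets us apply Lemma \ref{blowup}. The first one then yields
\[
-3\theta\gamma(X_t)^2=\lim_{n\to\infty}n^{-2}AY_n(X_{s_n})\ge0.
\]
Hence $\gamma(X_t)=0$.
\end{proof}

\begin{rem}
The same argument proves Ethier's theorem \cite{Eth14} without the transition density. Petrov's generator with parameters $0\le a<1$, $\tau>-a$ is \eqref{gen} with $\theta$, $z+z'$, $\theta^{-1}zz'$ replaced by $0$, $-a$, $\tau$, and with no $\beta$-coordinates. Take $\phi(x)=e^{-x}$ on $[0,\infty)$ and $Y_n=\Q[e^{-n^2x}]$. Then $h=(1-x)e^{-x}$, so again $|h|\le1$, and \eqref{drift} gives
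\[
AY_n=n^2\int(h'-ag)(n^2x)\,\nu_\omega(dx)+O(1).
\]
The function $h'-ag$ vanishes at infinity and equals $-2(1-a)$ at $0$. Dilating by $n^2$ instead of $n$, we obtain Lemma \ref{blowup} with the limit $-2(1-a)\gamma(\omega)$. The proof of Theorem \ref{entrance} is otherwise unchanged.
\end{rem}

\end{document}
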